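# MEAN-FIELD BACKWARD STOCHASTIC DIFFERENTIAL EQUATIONS: FLUCTUATIONS WITH INTERACTION IN $Z$ AND NONSMOOTH COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

Mean-field backward stochastic differential equations describe large populations subject to terminal conditions. Buckdahn, Djehiche, Li and Peng proved a central limit theorem for an approximation of these equations by independent copies, for bounded $C^1$ coefficients and a driver without interaction in $Z$. We find the limit of $\sqrt N(X^N-X,Y^N-Y,Z^N-Z)$ both for their approximation and for the usual interacting particle system. Interaction in $Z$ is allowed, and the coefficients may be random and unbounded. Besides Lipschitz continuity and square integrability, they need only have one-sided directional derivatives along the mean-field solution, a condition which cannot be dropped. The limit solves a mean-field forward–backward equation driven by a Gaussian field, and this equation is in general nonlinear. For $C^{1,1}$ coefficients we also obtain a pathwise expansion and convergence rates of optimal order.

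**1. Introduction.** A mean-field equation replaces a large system of interacting agents by one representative agent. The resulting error is typically of order $1/\sqrt N$, and a fluctuation theorem describes it at that scale. For forward systems such theorems are classical; see Sznitman [18], Shiga and Tanaka [17], and Fernandez and Méléard [7]. More recent versions are due to Delarue, Lacker and Ramanan [4], Jourdain and Tse [10], and Podolskij and Wunderlich [15]. Rates are given in [2, 9].

For backward stochastic differential equations (BSDEs), Buckdahn, Djehiche, Li and Peng [3] considered

$$
\begin{aligned}
dX_t&=E'[b(X_t,X_t')]\,dt+E'[\sigma(X_t,X'_t)]\,dW_t,\\
dY_t&=-E'[f(\Lambda_t,\Lambda'_t)]\,dt+Z_t\,dW_t,\qquad Y_T=E'[\Phi(X_T,X_T')].
\end{aligned}\tag{1.1}
$$

Here $\Lambda=(X,Y,Z)$, and $E'$ integrates over an independent copy $\Lambda'$. They replaced $E'$ by an average over $N$ independent copies of the approximating solution $\Lambda^N$, all known at time $0$. We call this the *tree scheme*. Their Theorem 4.2 states that $\sqrt N(\Lambda^N-\Lambda)$ converges in law to the solution of a linear equation. It requires bounded $C^1$ coefficients with bounded derivatives. It also requires that $f(\lambda,\lambda')$ not depend on $z'$, a hypothesis used to prove tightness of an empirical random field.

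Later work has concentrated on the *particle scheme*, whose backward part is

$$
dY^i_t=-\frac1N\sum_{j\ne i}f(\Lambda^i_t,\Lambda^j_t)\,dt+\sum_{j=0}^NZ^{ij}_t\,dW^j_t,\qquad \Lambda^i=(X^i,Y^i,Z^{ii}),\quad 0\le i\le N.\tag{1.2}
$$

Propagation of chaos for backward systems was proved by Laurière and Tangpi [11] and by Papapantoleon, Saplaouras and Theodorakopoulos [13]. The closest recent work is that of Gao, Hu and Wen [8], who allow interaction through the $Z^{jj}$. They prove coupling estimates and, given a classical decoupling field, sharp Wasserstein bounds and a weak error of order $1/N$ for time marginals. These results bound the error. To our knowledge its limit law has not been determined for (1.2), nor for the tree scheme with interaction in $Z$.

We determine this law in both cases (Theorem 4.1). For (1.1), the backward part of the limit equation is

$$
d\bar Y_t=-\big(\xi_t+E'[Df(\Lambda_t,\Lambda'_t;\bar\Lambda_t,\bar\Lambda'_t)]\big)dt+\bar Z_t\,dW_t+d\bar M_t,\tag{1.3}
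$$

where $\xi$ is conditionally Gaussian and $Df$ is a one-sided directional derivative. In the tree scheme, $\bar\Lambda'$ has its own Gaussian noise and $\bar M=0$. In the particle scheme, the Gaussian noise is common to $\bar\Lambda$ and $\bar\Lambda'$ and is revealed over time, and $\bar M$ is the limit of the rescaled off-diagonal integrals in (1.2).

The theorem contains Theorem 4.2 of [3]. It also covers drivers such as $|z-z'|$, for which (1.3) can be nonlinear. Proposition 4.2 gives a family of equations in which directional differentiability is necessary and sufficient for convergence. For $C^{1,1}$ coefficients, Theorem 5.1 adds the rate $1/\sqrt N$ for smooth test functions, and a weak error of order $1/N$ for functionals of the whole path of $(X,Y,Z)$. The weak estimate of [8] does not cover path functionals, although [8] allows a more general dependence on the marginal laws than we do.

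The main difficulty is that a BSDE is built from conditional expectations, which are not continuous under convergence in law. We avoid passing to the limit in them. Instead, a linear contraction $J_N$ carries the solution of the limit equation to the space of the $N$th approximation. This operator commutes exactly with conditional expectations and Itô integrals, and asymptotically with every Lipschitz map. The transported solution therefore almost solves the rescaled approximating equation, and a stability estimate concludes.

The operator comes from the correspondence between symmetric statistics and Wiener chaos of Dynkin and Mandelbaum [6], which was applied to Girsanov densities of forward systems in [17, 18]. The use of one-sided derivatives parallels the directional delta method of Shapiro [16] and Dümbgen [5].

Section 2 collects two lemmas on forward–backward equations. Section 3 introduces the model and its approximations. Section 4 proves the limit theorem, and Section 5 the rates.

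**2. Preliminaries.** Fix $T>0$ and integers $d,m,n\ge1$. The noise of one agent is a point of $S=\mathbb R^m\times C_0([0,T];\mathbb R^d)$. Its law $\nu$ is the product of a law on $\mathbb R^m$ and Wiener measure. We write $(\zeta,W)$ for the coordinates and put $\mathcal S_t=\sigma(\zeta,W_s,\ s\le t)$.

A *basis* is a product of $(S,\nu)$ with a filtered probability space $(\Omega',(\mathcal G'_t),P')$, called the *environment*. It carries the completed filtration $\mathcal F_t=\mathcal S_t\otimes\mathcal G_t'$, and we require that all square integrable martingales have continuous versions. The first coordinate is denoted by $a_0$, and $\zeta,W$ always refer to this coordinate. A Brownian filtration enlarged at time $0$ by an independent $\sigma$-field satisfies the requirement.

For $p\ge2$ and an interval $I$, put $\|U\|_{p,I}=\|(\int_I|U_t|^2dt)^{1/2}\|_{L^p}$. Let $\mathcal H^p$ be the space of progressive processes with $\|U\|_{p,[0,T]}<\infty$. Our path space is

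$$
\mathbb B=C([0,T];\mathbb R^m)\times C([0,T];\mathbb R^n)\times L^2([0,T];\mathbb R^{n\times d})\times C([0,T];\mathbb R^n).
$$

Let $\mathcal B^p$ consist of the progressive $U=(X,Y,Z,M)$ with $E|U|^p_{\mathbb B}<\infty$ such that $M$ is a martingale, $M_0=0$ and $\langle M,W\rangle=0$. We consider equations

$$
\begin{aligned}
X_t&=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,\\
Y_t&=\Phi+\int_t^Tf_s\,ds-\int_t^TZ_s\,dW_s-(M_T-M_t).
\end{aligned}\tag{2.1}
$$

A *coefficient* $\mathcal C$ specifies the data through four maps:

$$
b=\mathcal C^b(X),\qquad\sigma=\mathcal C^\sigma(X),\qquad f=\mathcal C^f(X,Y,Z),\qquad\Phi=\mathcal C^\Phi(X_T).
$$

It is *$p$-admissible with constant $L$* if $\mathcal C^\Phi$ is $L$-Lipschitz on $L^p(\mathcal F_T)$, and the other three maps send $\mathcal H^p$ to $\mathcal H^p$ and are $L$-Lipschitz for every seminorm $\|\cdot\|_{p,I}$. Whenever $U$ is inserted in a coefficient, only the relevant components are meant.

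LEMMA 2.1. *Let $\mathcal C$ be $p$-admissible and $X_0\in L^p(\mathcal F_0)$. Then (2.1) with data $\mathcal C(U)$ has a unique solution $U\in\mathcal B^p$. If $V\in\mathcal B^p$ solves (2.1) with the same initial value and data $\mathcal C(V)+r$, then $\|U-V\|_{\mathcal B^p}\le C[r]_p$, where*

$$
[r]_p=\Big\|\int_0^T(|r^b_t|+|r^f_t|)\,dt\Big\|_{L^p}+\|r^\sigma\|_{p,[0,T]}+\|r^\Phi\|_{L^p}.
$$

*The constant $C$ depends only on $p,L,T,d,m,n$.*

PROOF. For given data, the backward equation is solved by conditional expectation and the Kunita–Watanabe decomposition. On an interval $I=[s,u]$ of length $\delta\le1$, the Doob and Burkholder–Davis–Gundy inequalities give

$$
\begin{aligned}
\|\sup_I|X|\|_{L^p}&\le C\Big(\|X_s\|_{L^p}+\Big\|\int_I|b|\,dt\Big\|_{L^p}+\|\sigma\|_{p,I}\Big),\\
\|\sup_I(|Y|+|M-M_s|)\|_{L^p}+\|Z\|_{p,I}&\le C\Big(\|Y_u\|_{L^p}+\Big\|\int_I|f|\,dt\Big\|_{L^p}\Big).
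\end{aligned}
$$

Moreover, $\|\int_I|h|\,dt\|_{L^p}\le\sqrt\delta\,\|h\|_{p,I}$ and $\|h\|_{p,I}\le\sqrt\delta\,\|\sup_I|h|\|_{L^p}$. By admissibility, the values of a coefficient on $I$ depend only on the values of its argument on $I$. Thus the forward Picard map on $I$, and the backward one for fixed $X$, have Lipschitz constant at most $CL\sqrt\delta$.

Choose $\delta$ so that this is at most $1/2$. Solve for $X$ on successive intervals, and then for $(Y,Z,M)$ in the reverse order. For stability, apply the displayed inequalities to $U-V$, absorb the terms with factor $CL\sqrt\delta$, and iterate over the same intervals. $\square$

Let $J:L^2(\Omega_1')\to L^2(\Omega_2')$ be a bounded linear operator between two environments. It extends by tensor product, with the same norm, to variables with values in any separable Hilbert space $\mathbb K$. The extension commutes with bounded linear maps of the value space. Taking $\mathbb K=L^2(\nu)$ or $L^2(dt\,d\nu)$, we let $J$ act on random variables and processes on the basis $S\times\Omega_1'$. We say that $J$ is *compatible* if

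$$
J\,E[\,\cdot\mid\mathcal G'_{1,t}]=E[\,\cdot\mid\mathcal G'_{2,t}]\,J\qquad\text{for all }t.
$$

LEMMA 2.2. *Let $J$ be compatible. Suppose that $U\in\mathcal B^2$ solves (2.1) on $S\times\Omega'_1$ with $X_0=0$, $b,\sigma,f\in\mathcal H^2$ and $\Phi\in L^2$. Then $JU$ has a version in $\mathcal B^2$ which solves (2.1) on $S\times\Omega_2'$ with data $(Jb,J\sigma,Jf,J\Phi)$.*

PROOF. The extended operator intertwines the conditional expectations given $\mathcal F_t$. Hence it preserves martingales and simple adapted processes, and it maps $\mathcal H^2$ to $\mathcal H^2$. It commutes with time integrals.

It also commutes with Itô integrals with respect to $W$. This is immediate for integrands $1_{(s,u]}(t)\phi(a_0)V$ with $\phi\in L^2(\mathcal S_s)$ and $V\in L^2(\mathcal G'_{1,s})$, and these are total in $\mathcal H^2$.

The adjoint $J^*$ is compatible too. So, componentwise and for every $\vartheta\in\mathcal H^2$,

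$$
E\Big[JM_T\int_0^T\vartheta\,dW\Big]=E\Big[M_T\int_0^TJ^*\vartheta\,dW\Big]=0 .
$$

Thus $\langle JM,W\rangle=0$. It remains to apply $J$ to (2.1). $\square$

We write $\mathcal W(U,V)$ for the quadratic Wasserstein distance between the laws of $U$ and $V$. On a separable Banach space, convergence in $\mathcal W$ is equivalent to convergence in law together with convergence of second moments [19, Theorem 6.9]. For variables on two bases, put

$$
\mathcal W_\nu(U,V)^2=\int_S\mathcal W\big(U(a,\cdot),V(a,\cdot)\big)^2\,\nu(da).
$$

Convergence in $\mathcal W_\nu$ implies convergence in $\mathcal W$, and also convergence in law jointly with $a_0$.

**3. Mean-field BSDEs and their approximations.**

3.1. *The equation and the two schemes.* For each $c\in\{b,\sigma,f,\Phi\}$ we are given two functions:

- a kernel $g^c_t(a,a',\lambda,\lambda')$, with values in a separable Hilbert space $\mathbb V^c$;
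- an outer function $F^c_t(a,v)$, $v\in\mathbb V^c$, with values in $\mathbb R^m$, $\mathbb R^{m\times d}$, $\mathbb R^n$, $\mathbb R^n$, respectively.

Here $a,a'\in S$ and $\lambda=(x,y,z)$. For $c\ne f$, the kernel depends on $\lambda,\lambda'$ only through $x,x'$. We usually omit $c$. For $c=\Phi$ only $t=T$ occurs, and $dt$ then stands for the Dirac mass at $T$.

(H1) *The functions $g$ and $F$ are progressive for $(\mathcal S_t\otimes\mathcal S_t)$ and $(\mathcal S_t)$, respectively, and are $K$-Lipschitz in each of $\lambda,\lambda',v$. The variables $\zeta$, $g(\cdot,0,0)$ and $F(\cdot,0)$ are square integrable for $\nu$, $dt\,d\nu\,d\nu$ and $dt\,d\nu$.*

The *mean-field equation* is (2.1) on $S$, with $X_0=\zeta$ and data

$$
F_t(a,\mu_t(a)),\qquad \mu_t(a)=\int_Sg_t(a,a',\Lambda_t(a),\Lambda_t(a'))\,\nu(da').\tag{3.1}
$$

Its solution is denoted by $\Lambda=(X,Y,Z,0)$. Equation (1.1) is the case of deterministic kernels with $F$ the identity.

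Both approximations are defined on products of copies of $(S,\nu)$, with coordinates $a_i$.

(T) *Tree scheme* [3]. The indices are $0$ and the nonempty finite words of positive integers. For $k\ge1$, the shift $\theta_k$ is given by $a_0\circ\theta_k=a_k$ and $a_i\circ\theta_k=a_{(k,i)}$ for $i\neq0$. The whole environment $(a_i)_{i\ne0}$ is known at time $0$.

(P) *Particle scheme.* The indices are $0,\dots,N$, and $\theta_k$ exchanges $a_0$ and $a_k$. The environment has the filtration $\mathcal S_t^{\otimes N}$.

In both cases $\Theta^kU=U\circ\theta_k$ preserves laws and progressive measurability. The approximation $\Lambda^N=(X^N,Y^N,Z^N,M^N)$ solves (2.1) with $X^N_0=\zeta$ and data

$$
F_t\Big(a_0,\frac1N\sum_{k=1}^Ng_t(a_0,a_k,\Lambda^N_t,\Theta^k\Lambda^N_t)\Big).\tag{3.2}
$$

By Minkowski's inequality, (3.1) and (3.2) are $2$-admissible with constant $2K^2$. Lemma 2.1 therefore gives existence and uniqueness of $\Lambda$ and $\Lambda^N$. In (T), martingale representation gives $M^N=0$.

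REMARK 3.1. Scheme (P) is the usual particle system. Indeed, the system of $N+1$ forward–backward equations with data

$$
F_t\Big(a_i,\frac1N\sum_{j\ne i}g_t(a_i,a_j,\Lambda^i_t,\Lambda^j_t)\Big)
$$

and martingale terms as in (1.2) has a unique solution [14]. By uniqueness, this solution is equivariant under permutations, so $\Lambda^k=\Theta^k\Lambda^0$. Hence particle $0$ solves (3.2), with $Z^N=Z^{00}$ and $M^N=\sum_{j\ge1}\int Z^{0j}dW^j$.

If $g$ does not depend on $a'$, one may also average over all $N+1$ particles, including $j=i$. By Lemma 2.1 this changes the solution by $O(1/N)$ in $\mathcal B^2$, so the limits and upper bounds below are unaffected.

3.2. *The rescaled error.* Define

$$
\begin{aligned}
\kappa_t(a,a')&=g_t(a,a',\Lambda_t(a),\Lambda_t(a'))-\mu_t(a),\qquad \xi^N_t=\frac1{\sqrt N}\sum_{k=1}^N\kappa_t(a_0,a_k),\\
g^N_t(a,a',u,u')&=\sqrt N\Big[g_t\Big(a,a',\Lambda_t(a)+\frac u{\sqrt N},\Lambda_t(a')+\frac{u'}{\sqrt N}\Big)-g_t(a,a',\Lambda_t(a),\Lambda_t(a'))\Big],\\
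F^N_t(a,v)&=\sqrt N\Big[F_t\Big(a,\mu_t(a)+\frac v{\sqrt N}\Big)-F_t(a,\mu_t(a))\Big].
\end{aligned}
$$

The functions $g^N$ and $F^N$ vanish at the origin and are $K$-Lipschitz in each of $u,u',v$. Subtracting (3.1) from (3.2) shows that

$$
\Delta^N=\sqrt N(\Lambda^N-\Lambda)
$$

solves (2.1) with initial value $0$ and coefficient

$$
\mathcal C^N_t(U)=F^N_t\Big(a_0,\ \xi^N_t+\frac1N\sum_{k=1}^Ng^N_t(a_0,a_k,U_t,\Theta^kU_t)\Big).\tag{3.3}
$$

This coefficient is $2$-admissible with constant $2K^2$. Since $\kappa$ is centered in $a'$, the $L^2$-norm of $\xi^N$ equals that of $\kappa$. Lemma 2.1 with $V=0$ gives the familiar bound (compare [3, 8])

$$
\sup_N\|\Delta^N\|_{\mathcal B^2}<\infty.\tag{3.4}
$$

**4. A limit theorem for the fluctuations.**

4.1. *The limit equation and the main result.* We make one further assumption.

(H2) *For $dt\,d\nu\,d\nu$-almost every $(t,a,a')$, the function $g_t(a,a',\cdot,\cdot)$ has one-sided derivatives in all directions at $(\Lambda_t(a),\Lambda_t(a'))$. For $dt\,d\nu$-almost every $(t,a)$, the same holds for $F_t(a,\cdot)$ at $\mu_t(a)$.*

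Then $g^N\to Dg$ and $F^N\to DF$ pointwise, outside progressive null sets on which we put the limits equal to $0$. The limits are $K$-Lipschitz in each variable and positively homogeneous, but need not be linear. Among Lipschitz functions, (H2) holds for differentiable, convex and piecewise affine ones, and for their compositions.

Let $L^2_0$ be the space of centered elements of $L^2(\nu)$, and put $\pi_th=E^\nu[h\mid\mathcal S_t]$. Let $(G(h))_{h\in L_0^2}$ be a centered Gaussian family with $E[G(h)G(h')]=\langle h,h'\rangle$. It is defined on a space $(\Gamma,\mathcal G,\gamma)$, where $\mathcal G$ is generated by $G$. The exponentials

$$
\mathcal E(h)=\exp\big(G(h)-\tfrac12\|h\|^2\big)
$$

are total in $L^2(\gamma)$ [12, Lemma 1.1.2]. By continuity in $h$, bounded $h$ suffice. We take $\Gamma$ as environment, with filtration

$$
\mathcal G_t=\mathcal G\ \text{ in (T)},\qquad\mathcal G_t=\sigma(G(\pi_th),\ h\in L^2_0)\ \text{ in (P)}.
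$$

Then $S\times\Gamma$ is a basis. This is clear in (T). In (P), the martingale closed by $\phi(a_0)\mathcal E(h)$ is $(\pi_t\phi)\,\mathcal E(\pi_th)$. It has a continuous version, because $G(\pi_th)$ is a Gaussian process with independent increments and continuous variance. Totality and Doob's inequality extend this to all square integrable martingales.

The isometry $G$ extends to Hilbert-valued functions, so we may define

$$
\xi_t(a,\cdot)=G(\kappa_t(a,\cdot)).
$$

This process has a version in $\mathcal H^2$. To see this, approximate $\kappa$ in $L^2$ by sums of terms $1_{(s,u]}(t)\phi(a)h(a')v$, with $\phi,h$ measurable for $\mathcal S_s$ and $h$ centered.

For $(a,\eta)\in S\times\Gamma$, the limit coefficient in (P) is

$$
\bar{\mathcal C}_t(U)(a,\eta)=DF_t\Big(a,\ \xi_t(a,\eta)+\int_SDg_t\big(a,a',U_t(a,\eta),U_t(a',\eta)\big)\,\nu(da')\Big),\tag{4.1}
$$

and in (T) it is

$$
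\bar{\mathcal C}_t(U)(a,\eta)=DF_t\Big(a,\ \xi_t(a,\eta)+\iint Dg_t\big(a,a',U_t(a,\eta),U_t(a',\eta')\big)\,\nu(da')\,\gamma(d\eta')\Big).\tag{4.2}
$$

Both are $2$-admissible. Let $\bar\Lambda=(\bar X,\bar Y,\bar Z,\bar M)\in\mathcal B^2$ be the unique solution of (2.1) with initial value $0$ and coefficient $\bar{\mathcal C}$.

THEOREM 4.1. *Assume* (H1) *and* (H2). *In each of the schemes* (T) *and* (P),

$$
\mathcal W_\nu\Big(\sqrt N\,(X^N-X,\ Y^N-Y,\ Z^N-Z,\ M^N),\ \bar\Lambda\Big)\longrightarrow0 .
$$

*In particular, the rescaled error converges to $\bar\Lambda$ in law on $\mathbb B$, jointly with $(\zeta,W)$ and with convergence of second moments.*

REMARK 4.1. Under the hypotheses of [3, Theorem 4.2], equation (4.2) gives the system (4.10)–(4.11) of that paper. The Gaussian field used there enters only through its values along $\Lambda$. Given $W$, these values are centered Gaussian with the same covariance as our $\xi$.

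4.2. *Transfer to the approximating space.* We prepare the proof of Theorem 4.1 with four lemmas and a consistency statement. The first lemma is a form of the correspondence of [6], which we prove for completeness.

LEMMA 4.1. *There is a unique linear contraction $J_N:L^2(\gamma)\to L^2(\nu^{\otimes N})$ such that*

$$
J_N\mathcal E(h)=\prod_{k=1}^N\Big(1+\frac{h(a_k)}{\sqrt N}\Big),\qquad h\in L_0^2.
$$

*Its values are symmetric in $a_1,\dots,a_N$. For every separable Hilbert space $\mathbb K$ and every $U\in L^2(\gamma;\mathbb K)$:*

(i) $J_NG(h)=N^{-1/2}\sum_{k=1}^Nh(a_k)$, *and in particular* $J_N\xi=\xi^N$;

(ii) *$J_N$ is compatible, in either scheme;*

(iii) $\|J_NU-E[J_NU\mid a_{q+1},\dots,a_N]\|_{L^2}\to0$ *for each fixed $q$;*

(iv) $\mathcal W(J_NU,U)\to0$.

PROOF. The products associated with $h$ and $h'$ have inner product $(1+\langle h,h'\rangle/N)^N$, while $E[\mathcal E(h)\mathcal E(h')]=e^{\langle h,h'\rangle}$. For a finite sum $U=\sum_iv_i\mathcal E(h_i)$ we therefore have

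$$
\|J_NU\|^2_{L^2}=\sum_{r=0}^N\binom NrN^{-r}\Big\|\sum_iv_i\otimes h_i^{\otimes r}\Big\|^2\le\sum_{r\ge0}\frac1{r!}\Big\|\sum_iv_i\otimes h_i^{\otimes r}\Big\|^2=\|U\|_{L^2}^2 .
$$

So $J_N$ is well defined and extends to a contraction with symmetric values. The formula also shows that $\|J_NU\|_{L^2}\to\|U\|_{L^2}$ for such sums.

For (i), differentiate $J_N\mathcal E(\varepsilon h)$ in $L^2$ at $\varepsilon=0$.

Assertion (ii) is trivial in (T). In (P), conditioning at time $t$ replaces $h$ by $\pi_th$, both in $\mathcal E(h)$ and in the product.

For $U=\mathcal E(h)$, the squared norm in (iii) equals $(1+\|h\|^2/N)^N-(1+\|h\|^2/N)^{N-q}$, which tends to $0$. The general case follows by density.

For (iv), let $h$ be bounded and $N$ large. Then

$$
\log J_N\mathcal E(h)=\frac1{\sqrt N}\sum_kh(a_k)-\frac1{2N}\sum_kh(a_k)^2+O(N^{-1/2}).
$$

The multivariate central limit theorem and the law of large numbers give $J_NU\to U$ in law for finite sums with bounded $h_i$. Second moments converge as well, so (iv) holds for these sums. They are dense, and

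$$
\mathcal W(J_NU,U)\le2\|U-U'\|_{L^2}+\mathcal W(J_NU',U').\qquad\square
$$

Although $J_N$ is linear, it asymptotically respects nonlinear operations.

LEMMA 4.2. *Let $\Psi_N:\mathbb K\to\mathbb K'$ be maps between separable Hilbert spaces with a common Lipschitz constant $L$, converging pointwise to $\Psi$. Then, for $U\in L^2(\gamma;\mathbb K)$,*

$$
\|\Psi_N(J_NU)-J_N\Psi(U)\|_{L^2}\to0 .
$$

PROOF. Apply Lemma 4.1(iv) to the pair $(U,\Psi(U))$. We obtain pairs $(U_N,V_N)$ with the law of $(J_NU,J_N\Psi(U))$, coupled with $(U,\Psi(U))$ at an $L^2$-distance tending to $0$. The norm in the statement equals $\|\Psi_N(U_N)-V_N\|_{L^2}$, which is at most

$$
L\|U_N-U\|_{L^2}+\|\Psi_N(U)-\Psi(U)\|_{L^2}+\|\Psi(U)-V_N\|_{L^2}.
$$

The middle term tends to $0$ by dominated convergence. $\square$

Next we pass from Hilbert norms to the norm of $\mathbb B$. The principle that finite-dimensional convergence suffices for martingales with a continuous limit is found in Aldous [1].

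LEMMA 4.3. *We have $\mathcal W_\nu(J_N\bar\Lambda,\bar\Lambda)\to0$ on $\mathbb B$.*

PROOF. Let $\Pi_r:\mathbb B\to\mathbb B$ replace the three continuous components by their linear interpolations on the grid $t_j=jT/r$. Its range $\mathbb K_r$ is a Hilbert space for an equivalent norm. A coupling of two $L^2(\nu;\mathbb K_r)$-valued variables gives, for almost every $a$, a coupling of their values at $a$. Hence Lemma 4.1(iv) yields

$$
\mathcal W_\nu(\Pi_rJ_N\bar\Lambda,\Pi_r\bar\Lambda)\to0\qquad\text{for each }r.
$$

Since $\Pi_r\bar\Lambda\to\bar\Lambda$ in $L^2$, it remains to prove

$$
\lim_{r\to\infty}\limsup_{N\to\infty}E|J_N\bar\Lambda-\Pi_rJ_N\bar\Lambda|^2_{\mathbb B}=0.\tag{4.3}
$$

By Lemma 2.2, each continuous component of $J_N\bar\Lambda$ is the sum of two terms. The first is a time integral whose integrand is bounded in $\mathcal H^2$; it contributes $O(1/r)$. The second is a martingale $L^N=J_NL$, where $L$ is a fixed continuous square integrable martingale.

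Let $\varepsilon>0$. Doob's inequality for the submartingales $(|L^N_t-L^N_{t_j}|-\varepsilon)_+$ gives

$$
E\max_j\sup_{t_j\le t\le t_{j+1}}|L^N_t-L^N_{t_j}|^2\le2\varepsilon^2+8\,E\sum_j\big(|L^N_{t_{j+1}}-L^N_{t_j}|-\varepsilon\big)_+^2 .
$$

As $N\to\infty$, Lemma 4.1(iv) allows us to replace $L^N$ by $L$ on the right. The resulting sum vanishes for large $r$, almost surely, by continuity of $L$. It is dominated by $\sum_j|L_{t_{j+1}}-L_{t_j}|^2$, which converges in $L^1$ and is thus uniformly integrable. So its expectation tends to $0$. Letting $\varepsilon\to0$ proves (4.3). $\square$

We now treat the empirical average in (3.3). Fix one of the four coefficients. Let $\mathbb K$ be the $L^2(dt\,d\nu)$-space of functions with values in its state variable ($x$ or $\lambda$), and let $\mathbb K'=L^2(dt\,d\nu;\mathbb V)$. Define $Q_N:\mathbb K\times\mathbb K\to\mathbb K'$ by

$$
Q_N(u,v)_t(a)=\int_Sg^N_t(a,a',u_t(a),v_t(a'))\,\nu(da'),
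$$

and define $Q$ in the same way from $Dg$. These maps vanish at the origin and are $K$-Lipschitz in each argument. By (H2) and dominated convergence, $Q_N\to Q$ pointwise.

Fix $U\in L^2(\gamma;\mathbb K)$. We write $u^N$ for $J_NU$ viewed as a $\mathbb K$-valued function of $a_1,\dots,a_N$, and $U^N=u^N(a_0)$ for the corresponding process. Define deterministic maps $R_N,R:\mathbb K\to\mathbb K'$ by

$$
\begin{aligned}
&R_N(u)=Q_N(u,u),&&R(u)=Q(u,u)&&\text{in (P)},\\
&R_N(u)=E[Q_N(u,u^N)],&&R(u)=E[Q(u,U)]&&\text{in (T)}.
\end{aligned}
$$

They are $2K$-Lipschitz, and $R_N\to R$ pointwise. In (T), this follows from

$$
|R_N(u)-R(u)|\le K\,\mathcal W(u^N,U)+E|Q_N(u,U)-Q(u,U)| .
$$

LEMMA 4.4. *In $L^2(dt\,dP;\mathbb V)$,*

$$
\frac1N\sum_{k=1}^Ng^N(a_0,a_k,U^N,\Theta^kU^N)-R_N(u^N)(a_0)\longrightarrow0 .
$$

PROOF. Norms and inner products are those of $L^2(dt\,dP)$. Put

$$
D_k=g^N(a_0,a_k,U^N,\Theta^kU^N)-R_N(u^N)(a_0).
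$$

Then $\|D_k\|\le4K\|U\|$. Since $u^N$ is symmetric, $D_1,\dots,D_N$ are exchangeable: permute the particles in (P), and the subtrees in (T). Therefore

$$
\Big\|\frac1N\sum_kD_k\Big\|^2=\frac1N\|D_1\|^2+\Big(1-\frac1N\Big)\langle D_1,D_2\rangle .
$$

Let $\tilde u=E[u^N\mid a_3,\dots,a_N]$. By Lemma 4.1(iii), $\varepsilon_N=\|U^N-\tilde u(a_0)\|\to0$. For $k=1,2$, set

$$
\tilde D_k=g^N(a_0,a_k,\tilde u(a_0),V_k)-R_N(\tilde u)(a_0),
$$

where $V_k=\tilde u(a_k)$ in (P) and $V_k=\Theta^kU^N$ in (T). In (P) we have $V_k=\Theta^k(\tilde u(a_0))$, so $\|V_k-\Theta^kU^N\|=\varepsilon_N$. In both schemes it follows that $\|D_k-\tilde D_k\|\le4K\varepsilon_N$.

Given $(a_0,a_3,\dots,a_N)$, the variables $\tilde D_1$ and $\tilde D_2$ are independent. They are also conditionally centered, by the definition of $R_N$. In (T), this uses that $(a_k,\Theta^kU^N)$ is independent of the conditioning variables and has the law of $(a_0,u^N(a_0))$. Hence $\langle\tilde D_1,\tilde D_2\rangle=0$, and so $\langle D_1,D_2\rangle\to0$. $\square$

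PROPOSITION 4.1. *For each of the four coefficients and each $U\in L^2(\gamma;\mathbb K)$,*

$$
\mathcal C^N(J_NU)-J_N\bar{\mathcal C}(U)\longrightarrow0\qquad\text{in }L^2(dt\,dP).
$$

PROOF. For $(w,u)\in\mathbb K'\times\mathbb K$, put

$$
\Psi_N(w,u)_t(a)=F^N_t\big(a,w_t(a)+R_N(u)_t(a)\big),
$$

and define $\Psi$ likewise from $DF$ and $R$. As maps into $L^2(dt\,d\nu)$, the $\Psi_N$ have a common Lipschitz constant. They converge pointwise to $\Psi$, by the convergence of $R_N$, (H2) and dominated convergence.

By Lemmas 4.1(i) and 4.4,

$$
\mathcal C^N(J_NU)-\Psi_N(J_N\xi,J_NU)(a_0)\to0 .
$$

Since $\Psi(\xi,U)=\bar{\mathcal C}(U)$, Lemma 4.2 applied to $(\xi,U)$ gives the result. $\square$

PROOF OF THEOREM 4.1. By Lemmas 2.2 and 4.1(ii), $J_N\bar\Lambda$ solves (2.1) with initial value $0$ and data

$$
J_N\bar{\mathcal C}(\bar\Lambda)=\mathcal C^N(J_N\bar\Lambda)+r^N,
$$

where this equality defines $r^N$. Proposition 4.1 gives $[r^N]_2\to0$. The process $\Delta^N$ solves the equation with coefficient $\mathcal C^N$, whose admissibility constant does not depend on $N$. Thus Lemma 2.1 yields

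$$
\|\Delta^N-J_N\bar\Lambda\|_{\mathcal B^2}\le C[r^N]_2\longrightarrow0.\tag{4.4}
$$

Lemma 4.3 completes the proof. $\square$

4.3. *The role of directional derivatives.* In the following two examples, $T=1$, $\zeta=0$, $n=1$, and all outer functions are the identity. The first shows that the limit can be nonlinear in $G$ and can depend on the scheme.

EXAMPLE 4.1. Let $d=1$ and consider

$$
dX^1_t=dW_t,\qquad dX^2_t=E[X^1_t]\,dW_t,\qquad dY_t=-E|Z_t|\,dt+Z_t\,dW_t,\qquad Y_1=X_1^2 .
$$

Then $X^2=Y=Z=0$. The process $B_t=G(W_t)$ is a Brownian motion on $\Gamma$, independent of $a_0$. Substitution in (4.1) and (4.2) gives $\bar X^2_t=\int_0^tB_s\,dW_s$, $\bar Z=B$, and

$$
\bar Y_t-\bar X^2_t=\int_t^1\sqrt{2s/\pi}\,ds\ \text{ in (T)},\qquad\bar Y_t-\bar X_t^2=\int_t^1E\big[|B_s|\,\big|\,B_t\big]\,ds\ \text{ in (P)}.
$$

In both schemes the bias $E[Y_0^N]-Y_0$ is of exact order $1/\sqrt N$. In (P), the variable $\bar Y_t-\bar X^2_t$ is positive, nonconstant and independent of $a_0$ for $0<t<1$. So the limit is not Gaussian, even conditionally on $a_0$.

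PROPOSITION 4.2. *Let $\phi:\mathbb R^d\to\mathbb R$ be Lipschitz, and consider*

$$
dX^1_t=dW_t,\qquad dX^2_t=E[X^1_t]\,dt,\qquad dY_t=Z_t\,dW_t,\qquad Y_1=\phi(X^2_1).\tag{4.5}
$$

*In either scheme, $\Delta^N$ converges in law if and only if* (H2) *holds, that is, if and only if $\phi$ has one-sided derivatives in all directions at $0$.*

PROOF. Here $X^2=0$, and sufficiency follows from Theorem 4.1.

For necessity, put $\phi_N(x)=\sqrt N(\phi(x/\sqrt N)-\phi(0))$. The variable $\sqrt NX^{2,N}_1=N^{-1/2}\sum_k\int_0^1W_t(a_k)\,dt$ has the law of a centered Gaussian vector $\chi$ with covariance $I/3$. If $\Delta^N$ converges in law, then so does $(\chi,\phi_N(\chi))$.

By the Arzelà–Ascoli theorem, $(\phi_N)$ is relatively compact for locally uniform convergence. A continuous function $\tilde\phi$ is determined by the law of $(\chi,\tilde\phi(\chi))$, since $\chi$ has full support. So there is only one limit point, and $\phi_N$ converges. Finally, for $(N+1)^{-1/2}\le\varepsilon\le N^{-1/2}$,

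$$
\big|\varepsilon^{-1}(\phi(\varepsilon x)-\phi(0))-\phi_N(x)\big|\le\operatorname{Lip}(\phi)\,|x|/N .
$$

Hence all one-sided directional derivatives exist. $\square$

**5. Convergence speed in the limit theorem.** We now strengthen (H2).

(H3) *The functions $g$ and $F$ are Fréchet differentiable in $(\lambda,\lambda')$ and $v$, with $K$-Lipschitz derivatives. The integrability conditions in* (H1) *hold with exponent $4$.*

Then $DF_t(a,\cdot)$ is linear, and

$$
Dg_t(a,a',u,u')=\alpha_t(a,a')u+\beta_t(a,a')u'
$$

with operators $\alpha,\beta$ of norm at most $K$. Taylor's formula gives

$$
|g^N-Dg|\le\frac C{\sqrt N}(|u|^2+|u'|^2),\qquad|F^N-DF|\le\frac C{\sqrt N}|v|^2.\tag{5.1}
$$

Lemma 2.1 with $p=4$ gives $\Lambda\in\mathcal B^4$, and hence $\kappa\in\mathcal H^4$ on $S\times S$. For $c=\sigma,\Phi$ it also gives $\kappa\in L^4(dt\,d\nu\,d\nu)$. Since $\xi$ is Gaussian given $a_0$, we get $\xi\in\mathcal H^4$ and then $\bar\Lambda\in\mathcal B^4$.

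Put $\bar\alpha_t(a)=\int\alpha_t(a,a')\,\nu(da')$, and define

$$
(\mathcal K\psi)_t(a_0,a_1)=\int_S\beta_t(a_0,a')\psi_t(a',a_1)\,\nu(da')\ \text{ in (P)},\qquad\mathcal K\psi=0\ \text{ in (T)}.
$$

Consider the basis $S\times S$, with filtration $\mathcal S_t\otimes\mathcal S_t$ in (P) and $\mathcal S_t\otimes\mathcal S_T$ in (T). Let $\psi\in\mathcal B^4$ solve (2.1) on this basis, with initial value $0$ and the $4$-admissible coefficient

$$
DF_t\big(a_0,\ \kappa_t(a_0,a_1)+\bar\alpha_t(a_0)\psi_t(a_0,a_1)+(\mathcal K\psi)_t(a_0,a_1)\big).\tag{5.2}
$$

The process $\psi(a_0,a_1)$ measures the influence of agent $1$ on agent $0$.

THEOREM 5.1. *Assume* (H1) *and* (H3). *In either scheme, $\psi$ is centered in its second variable and $\bar\Lambda(a,\cdot)=G(\psi(a,\cdot))$. Moreover:*

(i) *We have*

$$
\Big\|\Lambda^N-\Lambda-\frac1N\sum_{k=1}^N\psi(a_0,a_k)\Big\|_{\mathcal B^2}\le\frac CN .
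$$

(ii) *If $\varphi:\mathbb B\to\mathbb R$ is three times continuously Fréchet differentiable, with $D\varphi$ and $D^3\varphi$ bounded, then*

$$
|E\varphi(\Delta^N)-E\varphi(\bar\Lambda)|\le\frac{C}{\sqrt N}\big(\|D\varphi\|_\infty+\|D^3\varphi\|_\infty\big).
$$

(iii) *If $\varphi:\mathbb B\to\mathbb R$ has a Lipschitz Fréchet derivative, then*

$$
|E\varphi(\Lambda^N)-E\varphi(\Lambda)|\le C_\varphi/N.
$$

*None of these three orders can be improved.*

PROOF. STEP 1 (*identification of the limit*). Let $\mathsf P$ be the orthogonal projection of $L^2(\gamma)$ onto $\{G(h):h\in L_0^2\}$. Since $\mathsf P\mathcal E(h)=G(h)$, this operator is compatible.

Linearity and $\mathsf P\xi=\xi$ give $\mathsf P\bar{\mathcal C}(\bar\Lambda)=\bar{\mathcal C}(\mathsf P\bar\Lambda)$. In (T), the $\beta$-term vanishes on both sides: on the left because $\mathsf P$ annihilates constants, and on the right because $\mathsf P\bar\Lambda$ is centered in $\eta$. Lemma 2.2 and uniqueness now give $\bar\Lambda=\mathsf P\bar\Lambda$.

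Thus $\bar\Lambda(a,\cdot)=G(\psi'(a,\cdot))$ for a kernel $\psi'$ centered in its second variable. By Lemma 4.1(i), $\psi'=J_1\bar\Lambda$. Lemma 2.2 shows that $\psi'$ solves the equation with coefficient (5.2), so $\psi'=\psi$ by uniqueness in $\mathcal B^2$. Consequently

$$
U^N:=J_N\bar\Lambda=\frac1{\sqrt N}\sum_{k=1}^N\psi(a_0,a_k),
$$

and

$$
J_N\bar{\mathcal C}(\bar\Lambda)=DF\Big(a_0,\ \xi^N+\bar\alpha(a_0)U^N+\frac1{\sqrt N}\sum_{j=1}^N\mathcal K\psi(a_0,a_j)\Big).
$$

STEP 2 (*proof of* (i)). By (4.4), it suffices to show that $[r^N]_2\le C/\sqrt N$. From (3.3), (5.1) and Step 1,

$$
|r^N_t|\le\frac C{\sqrt N}\,\Xi^N_t+K\big(|I^N_{1,t}|+|I^N_{2,t}|\big),
$$

where

$$
\begin{aligned}
\Xi^N&=|\xi^N|^2+|U^N|^2+\frac1N\sum_k|\Theta^kU^N|^2,\\
I_1^N&=N^{-3/2}\sum_{k,j}\big(\alpha(a_0,a_k)-\bar\alpha(a_0)\big)\psi(a_0,a_j),\\
I_2^N&=\frac1N\sum_k\beta(a_0,a_k)\Theta^kU^N-\frac1{\sqrt N}\sum_j\mathcal K\psi(a_0,a_j).
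\end{aligned}
$$

All indices run from $1$ to $N$, and only the components entering the given coefficient are meant.

For i.i.d. centered Hilbert-valued variables $V_k$, expanding the fourth power gives

$$
E\Big|N^{-1/2}\sum_kV_k\Big|^4\le3E|V_1|^4.
$$

We apply this conditionally on $a_0$. For $c=b,f$, we apply it in the space of square integrable functions of time, and obtain $\|\int_0^T\Xi_t^N\,dt\|_{L^2}\le C$. For $c=\sigma,\Phi$, only the $X$-component of $\psi$ occurs. Applying the inequality at each time then gives $\|\Xi^N\|_{L^2(dt\,dP)}\le C$. These are the norms required in $[r^N]_2$.

We estimate $I_1^N$ and $I_2^N$ in $L^2(dt\,dP)$ by the usual orthogonality argument for degenerate $U$-statistics. In $I^N_1$, the $N$ diagonal terms have bounded norms. Each term with $k\ne j$ is centered in $a_k$ and in $a_j$ separately. Two such terms are therefore orthogonal unless they have the same unordered pair of indices. So the double sum has norm $O(N)$, and $\|I_1^N\|\le C/\sqrt N$.

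In (T), the terms $\beta(a_0,a_k)\Theta^kU^N$ have bounded norms. Given $a_0,\dots,a_N$, they are independent and centered. Hence $\|I_2^N\|\le C/\sqrt N$.

In (P), we have

$$
\begin{aligned}
N^{3/2}I^N_2={}&\sum_{k\ne j}\big[\beta(a_0,a_k)\psi(a_k,a_j)-\mathcal K\psi(a_0,a_j)\big]\\
&+\sum_k\big[\beta(a_0,a_k)\psi(a_k,a_0)-\mathcal K\psi(a_0,a_k)\big].
\end{aligned}
$$

The terms of the first sum are again centered in $a_k$ and in $a_j$ separately. The second sum has $N$ terms of bounded norm. Both sums thus have norm $O(N)$, which proves (i).

STEP 3 (*proof of* (ii)). By (i), replacing $\Delta^N$ by $U^N$ costs at most $C\|D\varphi\|_\infty/\sqrt N$. We compare $U^N$ with $\bar\Lambda$ by Lindeberg's method, conditionally on $a_0=a$.

Put $V=\psi(a,a_1)$ and $V'=\bar\Lambda(a,\cdot)$. Consider the countably many functionals $\ell$ given by the values of the continuous components at rational multiples of $T$, and by the Fourier coefficients of the $Z$-component. For almost every $a$, Step 1 gives $\ell(V')=G(\ell(\psi(a,\cdot)))$ for all these $\ell$.

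Interpolation and Fourier truncation define uniformly bounded finite-rank operators built from these functionals, and they converge strongly to the identity of $\mathbb B$. It follows that $V$ and $V'$ are centered, that $V'$ is Gaussian, and that $E\,\mathsf q(V,V)=E\,\mathsf q(V',V')$ for every bounded bilinear form $\mathsf q$ on $\mathbb B$.

Replace the $N$ summands of $U^N$, one at a time, by independent copies of $V'/\sqrt N$. At each replacement, the expected Taylor terms of orders at most two agree. The final sum has the law of $V'$. Therefore

$$
\big|E[\varphi(U^N)\mid a_0=a]-E\varphi(V')\big|\le\frac{\|D^3\varphi\|_\infty}{6\sqrt N}\big(E|V|_{\mathbb B}^3+E|V'|^3_{\mathbb B}\big).
$$

Since $\psi$ and $\bar\Lambda$ belong to $\mathcal B^4$, integration over $a$ proves (ii).

STEP 4 (*proof of* (iii)). By Taylor's formula and (3.4),

$$
E\varphi(\Lambda^N)-E\varphi(\Lambda)=E\big[D\varphi(\Lambda)(\Lambda^N-\Lambda)\big]+O(1/N).
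$$

The functional $D\varphi(\Lambda)$ is square integrable and depends only on $a_0$. Hence $E[D\varphi(\Lambda)\psi(a_0,a_k)]=0$ for every $k\geq1$, and (i) gives (iii).

STEP 5 (*optimality*). Take (4.5) with $d=1$ and $\phi(x)=1-\cos x$. Then (H3) holds and $Y=0$. Since $\phi'(0)=0$, the $Y$-components of $\psi$ and $\bar\Lambda$ vanish. On the other hand, $X_1^{2,N}$ is centered Gaussian with variance $1/(3N)$, so

$$
E[Y^N_1]=1-e^{-1/(6N)}\sim\frac1{6N}.
$$

Thus the order in (i) is attained. The orders in (ii) and (iii) are attained by the linear functional which evaluates the $Y$-component at time $1$. $\square$
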